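\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
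\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[Resolution of 1-foliations: a short proof]{A short proof of the resolution of 1-foliation singularities in dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} Posva proved that a $1$-foliation on a variety of dimension at most three in positive characteristic becomes regular after a modification by a tame Deligne--Mumford stack. We give a short proof. It starts from the same theorems of Giraud, Cossart and Cossart--Piltant, but needs only their statements. It also reduces $1$-foliations of every rank to multiplicative singularities on a smooth variety, which was left open for corank $2$ on threefolds.
\end{quote}

\tableofcontents

\section{Introduction}
Let $X$ be a normal variety over an algebraically closed field $k$ of characteristic $p>0$. A $1$-foliation on $X$ is a saturated sub-sheaf $\sF\subset T_X$ stable under brackets and $p$-th powers. For $p>2$, blowing up smooth centers does not always make $\sF$ regular, because singularities of the form $x\partial_x+\lambda y\partial_y$ with $\lambda\in\bF_p$ can persist. Posva \cite{Pos} showed that in dimension at most three and corank $1$ one can reduce to singularities of this kind, and that in every corank the singularities can be removed if stacks are allowed. The aim of this article is to give a simpler proof of his theorems. The first one reads as follows.

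\begin{thmintro}[Theorems \ref{thm:corank1-scheme} and \ref{thm:corank2-scheme}]\label{thm:A}
Let $\sF$ be a $1$-foliation on a normal variety $X$ of dimension $d\leq 3$. There is a projective birational morphism $f\colon X'\to X$, with $X'$ smooth, such that at each point of $\Sing(f^*\sF)$ the sheaf $f^*\sF$ is generated, in suitable \'etale coordinates centered at that point, by derivations of the form
$$\partial_{x_i}\quad\text{or}\quad \sum_{i=1}^d\lambda_ix_i\partial_{x_i}\ \text{ with }\lambda_i\in\bF_p.$$
\end{thmintro}

The case of corank $2$ on threefolds, with $X'$ smooth, is posed as a question in \cite[\S 5.2]{Pos}.

A $1$-foliation of corank $1$ is the kernel of $du$ for a rational function $u$. If $u$ is a \emph{regular} function, theorems of Giraud \cite{Gir} and Cossart \cite{Cos} turn it locally into a monomial, up to $p$-th powers. To handle a rational function on a threefold, Posva goes back into Cossart's long proof and argues that its invariants are unaffected when $u$ is multiplied by the $p$-th power of a unit \cite[Appendix A]{Pos}. We instead apply Cossart's theorem to the members of an open cover, one after the other. The only danger is that blowing up the closure of a curve may spoil what was achieved on earlier open sets. A few blow-ups of points prevent this (Proposition \ref{prop:curves}).

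The main result is the full resolution:

\begin{thmintro}[Theorems \ref{thm:corank1-stack} and \ref{thm:corank2-stack}]\label{thm:B}
Let $\sF$ be a $1$-foliation on a normal variety $X$ of dimension at most three. There is a proper birational morphism $f\colon\sX'\to X$ such that
\begin{enumerate}
\item $\sX'$ is a smooth, connected, separated, tame Deligne--Mumford stack of finite type over $k$, whose diagonal is representable by schemes, and
\item $f^*\sF$ is regular.
\end{enumerate}
\end{thmintro}

In \cite{Pos} the weighted blow-ups that lead from Theorem \ref{thm:A} to Theorem \ref{thm:B} are defined in local coordinates, and one has to prove that their Rees algebras glue. We avoid this by the following observation. If $u$ is locally $\prod x_i^{a_i}$, the hypersurfaces $(x_i=0)$ with $a_i\not\equiv 0,1$ modulo $p$ are globally defined, since they can be read from the divisor of $du$. Ordinary blow-ups separate those with $a_i\equiv 1$ from all the others (Proposition \ref{prop:boundary}). The singular locus of $\sF$ then consists of the intersections of finitely many global divisors, and one weighted blow-up separates any two of them. Corank $2$ follows by extracting a $p$-th root of a coordinate, so the theory of quotients of stacks by $1$-foliations \cite[\S 3]{Pos} is not needed.

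When $p=2$ there is no exponent other than $0$ and $1$. The same proof therefore gives the following theorem of Posva, which for surfaces is due to Hirokado \cite{Hir}.

\begin{thmintro}[Theorems \ref{thm:corank1-stack} and \ref{thm:corank2-stack}]\label{thm:C}
If $p=2$, then in Theorem \ref{thm:B} one can take $\sX'$ to be a smooth variety and $f$ to be projective.
\end{thmintro}

Finally we recover the functorial statement of \cite{Pos} in dimension two.

\begin{thmintro}[Theorem \ref{thm:functorial}]\label{thm:D}
Rank one $1$-foliations on normal separated two-dimensional Deligne--Mumford stacks of finite type over $k$ admit a resolution that is an isomorphism over the regular locus of the foliation and commutes with \'etale base change.
\end{thmintro}

\begin{remark}[Results taken as input]
The deep inputs are those of \cite{Pos}: resolution of surfaces and threefolds, and the theorem of Giraud and Cossart (Theorem \ref{thm:GC}). We do not reprove them. Toroidal resolution \cite{KKMS} is used only for the new case of Theorem \ref{thm:A}. No result proved in \cite{Pos} is used. As there, in dimension three we obtain neither functoriality nor an isomorphism over $\Reg(\sF)$.
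\end{remark}

\begin{remark}[Earlier work]
Three ideas below come from \cite{Pos}: applying the theorem of Giraud and Cossart to a first integral, choosing weights that cancel an exponent modulo $p$, and treating corank $2$ through the quotient $X/\sF$. Extending blow-ups from an open set, after preparing the closures of their centers, is a device from Zariski's patching of threefolds \cite{Zar}, axiomatized by Piltant \cite{Pil}. The combinatorial use of stacky blow-ups along strata is in the spirit of \cite{Ber}. For the analogous problems in characteristic $0$, see \cite{Can,MP} and the recent \cite{BS}.
\end{remark}

Section \ref{sec:prelim} contains conventions and two local computations. Section \ref{sec:normal} puts a rational function in normal form. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{sec:resolution}, and Theorem \ref{thm:D} in Section \ref{sec:functorial}.

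\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
The field $k$ is algebraically closed of characteristic $p>0$.
\begin{enumerate}
\item Varieties are integral and quasi-projective over $k$. Every variety of dimension at most three has a projective resolution of singularities \cite{Lip,CP}.
\item Stacks are separated, Deligne--Mumford and of finite type over $k$. Their diagonal is finite, hence representable by schemes. A stack is \emph{tame} if its stabilizers have order prime to $p$. Outside Section \ref{sec:functorial}, every stack has a dense open subset which is a variety, and thus has a function field.
\item Points are closed points. \emph{\'Etale coordinates} on a smooth stack are given by a connected \'etale neighborhood $V$ with an \'etale morphism $V\to\bA^d$. A divisor is \emph{snc} if its components are smooth and cross normally.
\item A $1$-foliation $\sF$ is determined by its generic fiber. It therefore induces a $1$-foliation on every normal birational model, written $f^*\sF$ or again $\sF$. Its regular locus $\Reg(\sF)$ is the set where the ambient space is smooth and $\sF$ is a sub-bundle of the tangent bundle. The complement is $\Sing(\sF)$. The singularities described in Theorem \ref{thm:A} are called \emph{multiplicative}.
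\item Let $K$ be the function field. Jacobson's correspondence \cite{Jac} says that taking the field of constants $K^\sF$ is a bijection from $1$-foliations to fields $K^p\subset M\subset K$. Its inverse is $M\mapsto\Der_M(K)$, and $[K:K^\sF]=p^{\operatorname{rk}\sF}$. In particular, if $\sF$ has corank $1$ then $K^\sF=K^p(u)$ and $\sF=\ker(du)$ for some $u\in K\setminus K^p$.
\item For $u,w\in K\setminus K^p$ we write $u\sim w$ if $w=g^pu+h^p$ with $g\in K^\times$ and $h\in K$. This is an equivalence relation. It preserves both $\ker(du)$ and the field $K(u^{1/p})$.
\end{enumerate}

\subsection{Weighted blow-ups}\label{sec:weighted}
We need a single kind of weighted blow-up. Let $D$ be a smooth divisor in a smooth stack $X$, let $Z$ be a smooth divisor in $D$, and let $n\geq 1$ be prime to $p$. The \emph{blow-up of $Z\subset D$ with weight $n$} is the stack-theoretic Proj of the Rees algebra
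$$\bigoplus_{m\geq0}I_m,\qquad I_m=\sum_{n\alpha+\beta\geq m}I_D^\alpha I_Z^\beta .$$
It is proper over $X$, is an isomorphism away from $Z$, and commutes with \'etale base change. Suppose that $D=(x=0)$ and $Z=(x=y=0)$ in \'etale coordinates. Then $I_m$ is generated by the monomials $x^\alpha y^\beta$ with $n\alpha+\beta\geq m$, and the blow-up is covered by the two charts
\begin{equation}\label{eq:charts}
(x,y)=(x'y^n,\,y)\qquad\text{and}\qquad (x,y)=(t^n,\,ty'),
\end{equation}
the second one being divided by $\mu_n$. The other coordinates are unchanged. For these standard facts see \cite[1.6.1, 3.2.14, 5.2.5]{QR}. The charts show that the blow-up is a smooth Deligne--Mumford stack, tame if $X$ is tame, and that the strict transforms of $(x=0)$ and $(y=0)$ are smooth and disjoint.

\subsection{Some lemmas about monomials}
Let $X$ be a smooth stack of dimension $d$ with function field $K$, and let $w\in K\setminus K^p$. A \emph{branch} of $w$ is a prime divisor $D$ with $p\nmid\ord_D(w)$. Its \emph{residue} is $\ord_D(w)$ modulo $p$, which we often identify with an integer in $\{1,\dots,p-1\}$. Let $B(w)$ be the union of the branches. Away from $B(w)$ the function $w$ is locally a unit times a $p$-th power, so the form $dw/w$ is regular there.

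\begin{definition}
The function $w$ is \emph{clean}\footnote{The word is borrowed from Kato's ramification theory \cite{Kat}.} at a point $s$ if
\begin{itemize}
\item either $s\in B(w)$ and $B(w)$ is snc at $s$,
\item or $s\notin B(w)$ and $dw/w$ does not vanish at $s$.
\end{itemize}
A function $u$ is \emph{monomial} at $s$ if some $w\sim u$ is clean at $s$.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose that $w$ is clean at $s$, and that exactly $r$ branches pass through $s$, with residues $a_1,\dots,a_r$.
\begin{enumerate}
\item \'Etale-locally at $s$, and Zariski-locally if $X$ is a variety, we have
$$w=g^p\varepsilon\, x_1^{a_1}\cdots x_r^{a_r},$$
where $\varepsilon$ is a unit and the $x_i$ are equations of the branches. If $r=0$, then $w$ is equivalent to the local parameter $\varepsilon-\varepsilon(s)$. If $r\geq1$, then \'etale-locally we can make $\varepsilon=1$ by multiplying $x_1$ by a unit.
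\item The function $w$ is clean on a neighborhood of $s$.
\item The $1$-foliation $\ker(dw)$ is regular at $s$ if and only if $r\leq1$. Otherwise it has a multiplicative singularity at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula in (1) holds because regular local rings are factorial. If $r=0$ then $d\varepsilon/\varepsilon=dw/w$ does not vanish at $s$, and all the assertions follow.

Let $r\geq1$. Since $p\nmid a_1$, we can extract an $a_1$-th root of $\varepsilon$ \'etale-locally, which finishes (1). We then have $dw/w=\sum_{i\leq r}a_i\,dx_i/x_i$ in \'etale coordinates $x_1,\dots,x_d$ centered at $s$. This form has no zero outside $B(w)$, which gives (2). A vector field $\sum f_i\partial_{x_i}$ kills $w$ if and only if $\sum_{i\leq r}a_if_i/x_i=0$, and this forces $x_i\mid f_i$ for $i\leq r$. Hence $\ker(dw)$ is free with basis
$$a_1x_i\partial_{x_i}-a_ix_1\partial_{x_1}\quad(2\leq i\leq r),\qquad \partial_{x_j}\quad (j>r),$$
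and (3) follows.
\end{proof}

A smooth center $Z$ has \emph{normal crossings} with $B(w)$ at $s$ if, for some local parameters at $s$, the branches are coordinate hyperplanes and $Z$ is a coordinate subspace.

\begin{lemma}\label{lem:blowup}
Suppose that $w$ is clean at $s\in B(w)$. Let $\pi$ be either the blow-up of a smooth center having normal crossings with $B(w)$ at $s$, or the blow-up of $D\cap D'\subset D$ with a weight $n$ prime to $p$, where $D,D'$ are two branches through $s$. Then $w$ is clean at every point of $\pi^{-1}(s)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}(1) there are \'etale coordinates $\mathbf{x}$ in which the center is a coordinate subspace and $w=g^p\mathbf{x}^{\mathbf{a}}$ with $\mathbf{a}\notin p\bZ^d$. On each standard chart of $\pi$, the $x_i$ are monomials in new coordinates $\mathbf{y}$, and the matrix of exponents has determinant $\pm1$ or $\pm n$. Thus $w=g^p\mathbf{y}^{\mathbf{b}}$ with $\mathbf{b}\notin p\bZ^d$, and $dw/w=\sum b_i\,dy_i/y_i$ has no zero outside the branches. The branches are components of the total transform of $B(w)$ or of the exceptional divisor, and these form an snc divisor along $\pi^{-1}(s)$.
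\end{proof}

\section{Normal forms of rational functions}\label{sec:normal}
In this section $X$ is a smooth variety with function field $K$, and $u\in K\setminus K^p$.

\subsection{The theorem of Giraud and Cossart}
The following is the main theorem of \cite{Gir} in dimension two and of \cite{Cos} in dimension three. We quote the latter in the form recalled in \cite[\S A.1]{Pos}.

\begin{theorem}[Giraud, Cossart]\label{thm:GC}
Let $U$ be a smooth variety of dimension two or three, and let $f\in H^0(U,\sO_U)$ be a function that is not a $p$-th power. There are a composition $U'\to U$ of blow-ups along smooth centers and an snc divisor $E\subset U'$ with the following property. The ideal $J\subset\sO_{U'}$ generated by the functions $\partial(f)$, where $\partial$ runs through the local derivations preserving $I_E$, is the ideal of a divisor supported on $E$.
\end{theorem}

The normal form that results from this is due to Giraud. We include the argument, because we want it in the Zariski topology.

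\begin{lemma}\label{lem:GC}
In Theorem \ref{thm:GC}, the function $f$ is monomial at every point $s\in U'$.
\end{lemma}
\begin{proof}
Choose parameters $x_1,\dots,x_d$ of $\sO=\sO_{U',s}$ with $E=(x_1\cdots x_r=0)$ and $J=(\mathbf{x}^{\mathbf{b}})$, where $b_j=0$ for $j>r$. Put $\theta_i=x_i\partial_{x_i}$. The monomials $\mathbf{x}^{\alpha}$ with $0\leq\alpha_i<p$ form a basis of $\sO$ over $\sO^p$, so $P=\prod_i(1-\theta_i^{p-1})$ is a projector onto $\sO^p$. As $\theta_i(f)\in J$ and $\theta_i(J)\subset J$ for all $i$, we get $f-P(f)\in J$. Write $f-P(f)=\mathbf{x}^{\mathbf{b}}g$. Since $J=(\mathbf{x}^{\mathbf{b}})$, one of the elements
$$b_ig+\theta_i(g)\quad(i\leq r),\qquad \partial_{x_j}(g)\quad(j>r)$$
is a unit. If some $b_ig$ is a unit, then $\mathbf{x}^{\mathbf{b}}g\sim f$ is clean at $s$. Otherwise $g(s)\mathbf{x}^{\mathbf{b}}$ is a $p$-th power (possibly zero) and some $\partial_{x_j}(g)$ with $j>r$ is a unit. Then $g-g(s)$ can replace the parameter $x_j$, and $\mathbf{x}^{\mathbf{b}}(g-g(s))\sim f$ is clean at $s$.
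\end{proof}

\subsection{Globalization}
Say that a subvariety $Z$ is \emph{adapted} to $u$ at $s\in Z$ if there is $w\sim u$, clean at $s$, such that $s\in B(w)$ and $Z$ has normal crossings with $B(w)$ at $s$. By Lemma \ref{lem:blowup}, after blowing up such a smooth center, $u$ is monomial at all points above $s$. By Lemma \ref{lem:local}(1), a point at which $u$ is monomial is itself adapted. So \emph{blowing up points preserves monomiality}. Curves need some preparation.

\begin{proposition}\label{prop:curves}
Suppose that $\dim X=3$ and that $u$ is monomial at a point $s$ of a smooth curve $C\subset X$. Blow up $s_0=s$, then the point $s_1$ of the strict transform of $C$ above $s_0$, and so on. For $m\gg0$, the strict transform of $C$ is adapted to $u$ at $s_m$.
\end{proposition}
\begin{proof}
Choose parameters $t,y,z$ of $\sO=\sO_{X,s}$ such that $C$ has ideal $I=(y,z)$. The local ring $\sO_m$ of $s_m$ has parameters $t$, $y_m=y/t^m$, $z_m=z/t^m$, and the strict transform of $C$ has ideal $I_m=(y_m,z_m)$. For $g\in\sO$ and $m\gg0$ we have:
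\begin{enumerate}
\item[(i)] if $g|_C$ has finite order $n$ at $s$, then $g$ is $t^n$ times a unit of $\sO_m$;
\item[(ii)] if $g\in I\setminus I^2$, then $g=t^Ng'$ for some $N$, where $t,g',z'$ are parameters of $\sO_m$ and $I_m=(g',z')$.
\end{enumerate}
Indeed, (i) holds for $m>n$ because $I\subset t^m\sO_m$. For (ii), write $g=\alpha y+\beta z$. By symmetry we may assume that $\alpha|_C$ has finite order $n$, at most the order of $\beta|_C$. For $m>n$ we get $g=t^{m+n}(\alpha'y_m+\beta'z_m)$ with $\alpha',\beta'\in\sO_m$ and $\alpha'$ a unit. Take $z'=z_m$.

By Lemma \ref{lem:local}(1) we have $u\sim w=\varepsilon x_1^{a_1}\cdots x_r^{a_r}$, with $\varepsilon\in\sO^\times$, $r\geq1$ and $0<a_i<p$, where the $x_i$ are part of a system of parameters. There are three cases.

\emph{$C$ lies in two branches of $w$.} Then $C$ is their intersection near $s$. It is already adapted, and the formulas for the blow-up of a point show that it stays so.

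\emph{$C$ lies in exactly one branch, say $(x_1=0)$.} Apply (ii) to $x_1$ and (i) to the other $x_i$. In $\sO_m$, the function $w$ is a unit times $t^N(x_1')^{a_1}$ for some $N$, so the curve is adapted.

\emph{$C$ lies in no branch.} Write $w|_C=\sum_{i=0}^{p-1}h_i^pt^i$ with $h_i\in\sO_{C,s}$. Lift $h_0$ to $h\in\sO$, and put $g=w-h^p\sim u$. Then $g|_C$ is either zero or of order prime to $p$. In the second case we conclude by (i). In the first case $g\in I$. The form $dg=dw\in\Omega_X^1$ does not vanish at a general point of $C$, by Lemma \ref{lem:local}(2). So $g\notin I^2$, and we conclude by (ii).
\end{proof}

\begin{theorem}\label{thm:monomial}
If $\dim X\in\{2,3\}$, there is a composition $X'\to X$ of blow-ups along smooth centers such that $u$ is monomial at every point of $X'$.
\end{theorem}
\begin{proof}
Cover $X$ by finitely many affine open sets. On each of them $u=a/b\sim ab^{p-1}$ is equivalent to a regular function, and this remains true on its preimage in any blow-up. It therefore suffices to apply the following claim successively to the preimages of these open sets.

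\begin{claim}
Let $U\subset X$ be an open set on which $u$ is equivalent to a regular function. There is a composition $X'\to X$ of blow-ups along smooth centers such that $u$ is monomial at every point above $U$, and at every point above a point of $X$ where it was already monomial.
\end{claim}

To prove the claim, take the sequence $U_n\to\dots\to U_0=U$ given by Theorem \ref{thm:GC}. We blow up the components of each center one at a time and omit the divisorial ones, so each center is a point or a smooth curve. Starting from $X_0=X$, we construct compositions of smooth blow-ups $X_i\to X$ such that $X_i\times_XU=U_i$, and such that $u$ is monomial above every point of $X\setminus U$ where it was monomial.

If the center of $U_{i+1}\to U_i$ is a point, we blow it up in $X_i$. If it is a curve, its closure $C\subset X_i$ has only finitely many points outside $U_i$. By blowing up points outside $U_i$, we first make $C$ smooth. Then, by Proposition \ref{prop:curves}, further such blow-ups make $C$ adapted at each point of $C\setminus U_i$ where $u$ is monomial. These operations leave $U_i$ unchanged and preserve monomiality. Now blow up $C$. The result $X_{i+1}$ has the required properties.

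Finally $u$ is monomial on $U_n$ by Lemma \ref{lem:GC}, so we can take $X'=X_n$.
\end{proof}

\subsection{Construction of a boundary}
The branches that appear in Theorem \ref{thm:monomial} are only locally defined. Our next step makes them global.

\begin{definition}
On a smooth stack, a \emph{chart} for $u$ is a Zariski open set $U$ together with a function $w\sim u$ that is clean on $U$. A divisor $\Delta=\sum a_iE_i$ with $0<a_i<p$ is a \emph{boundary} for $u$ if the stack is covered by charts $(U,w)$ such that $\Div(w)\equiv\Delta$ modulo $p$ on $U$.
\end{definition}

The support of a boundary is snc.

\begin{proposition}\label{prop:boundary}
Suppose that $u$ is monomial at every point of $X$. After finitely many blow-ups along smooth centers, $u$ has a boundary $\sum a_iE_i$ with $2\leq a_i\leq p-1$ for all $i$. In particular, this boundary is zero if $p=2$.
\end{proposition}
\begin{proof}
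By Lemma \ref{lem:local}(2), finitely many charts cover $X$. For a prime divisor $D\subset X$, put
$$\rho(D)=1+\ord_D(du)\in\bF_p.$$
Let $(U,w)$ be a chart that meets $D$. As $dw=g^p\,du$, we can compute $\rho(D)$ with $w$. The form $dw/w$ has a simple pole along $D$ if $D$ is a branch, and has order zero otherwise. So $\rho(D)$ is the residue of $D$ in the first case, and is $1$ in the second. Consequently:
\begin{equation}\label{eq:global}
\parbox{0.8\textwidth}{in every chart, the branches of residue $\neq1$ are exactly the prime divisors $D$ with $\rho(D)\neq1$ that meet the chart, and their residues are the $\rho(D)$.}
\end{equation}

Let $\sF=\ker(du)$. By Lemma \ref{lem:local}(3), in every chart $\Sing(\sF)$ is the locus where at least two branches meet. So an irreducible component $Z$ of $\Sing(\sF)$ is, in every chart that it meets, a connected component of the intersection of two branches. In particular $Z$ is smooth. By \eqref{eq:global}, the residues of these two branches do not depend on the chart. Say that $Z$ has \emph{type $a$} if they are $1$ and $a$, where $1\leq a\leq p-1$. Let $N_a$ be the number of components of type $a$.

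Blow up a component $Z$ of type $a$. By Lemma \ref{lem:blowup} the charts pull back to charts, in which the exceptional divisor $G$ has multiplicity $a+1$ modulo $p$. The components of the new singular locus that are not contained in $G$ are the strict transforms of the old components other than $Z$, and they keep their residues. For a component contained in $G$, the divisor $G$ must be one of its two branches, since $G$ and the branches cross normally. So there is no such component if $a+1=p$. If $a+1<p$, such a component has type $a+1$ or has no type. Hence $(N_1,\dots,N_{p-1})$ decreases for the lexicographic order.

After finitely many blow-ups all the $N_a$ vanish. This means that in every chart, a branch of residue $1$ meets no other branch. We claim that
$$\Delta=\sum_{\rho(D)\neq1}\rho(D)\,D$$
is then a boundary. Let $s$ be a point of a chart $(U,w)$. If $s$ lies on no branch of residue $1$, remove these branches from $U$ and use \eqref{eq:global}. Otherwise $s\notin\Delta$, and $w=g^px_1$ for a local parameter $x_1$ at $s$. In that case the unit $1+x_1\sim u$ gives the required chart around $s$.
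\end{proof}

\section{Resolution on surfaces and threefolds}\label{sec:resolution}
If $\sF=0$ or $\sF=T_X$, any projective resolution of $X$ satisfies Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. There remain the $1$-foliations of corank $1$ on surfaces and threefolds, and those of corank $2$ on threefolds.

\subsection{Corank $1$ case}
Let $X$ be a normal variety of dimension two or three, and let $\sF=\ker(du)$.

\begin{theorem}\label{thm:corank1-scheme}
There is a projective birational morphism $X'\to X$, with $X'$ smooth, such that $u$ has a boundary on $X'$, which is zero if $p=2$. On $X'$ the singularities of $\sF$ are multiplicative.
\end{theorem}
\begin{proof}
Resolve the singularities of $X$, then apply Theorem \ref{thm:monomial} and Proposition \ref{prop:boundary}. The last assertion is Lemma \ref{lem:local}(3).
\end{proof}

\begin{theorem}\label{thm:corank1-stack}
There is a proper birational morphism $\sX'\to X$ from a smooth connected tame stack, such that $u$ has a boundary on $\sX'$ whose components are pairwise disjoint. In particular $\sF$ is regular on $\sX'$. If $p=2$, we can take for $\sX'$ a variety that is projective over $X$.
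\end{theorem}
\begin{proof}
Start from the variety $X'$ of Theorem \ref{thm:corank1-scheme} and its boundary $\sum a_iE_i$. If $p=2$ the boundary is zero and we stop.

Suppose that two components $E_i$ and $E_j$ meet. Choose $n\in\{1,\dots,p-1\}$ with $na_i+a_j\equiv0$ modulo $p$, and blow up $E_i\cap E_j\subset E_i$ with weight $n$. The result is a smooth tame stack, and charts pull back to charts by Lemma \ref{lem:blowup}. By \eqref{eq:charts}, the multiplicity of the exceptional divisor in these charts is $na_i+a_j\equiv0$. So the strict transform of the boundary is again a boundary. The components $E_i$ and $E_j$ are now disjoint, and components that were disjoint remain so. Thus the number of pairs of components that meet has dropped.

We repeat this until the components are pairwise disjoint. Then $\sF$ is regular by Lemma \ref{lem:local}(3).
\end{proof}

\subsection{Corank $2$ case}
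Let $X$ be a normal threefold with function field $K$, and let $\sF$ have rank one. The field $M=K^\sF$ has index $p$ in $K$ and contains $K^p$. So $K=M(u^{1/p})$ for some $u\in M\setminus M^p$, and the generic fiber of $\sF$ is $\Der_M(K)$.

Let $Y=X/\sF$ be the scheme with the same topological space as $X$ and with structure sheaf $\sO_X\cap M$. It is normal, and finite over the Frobenius twist $(X,\sO_X^p)$ of $X$. Thus $Y$ is a normal threefold with function field $M$, and $X$ is the normalization of $Y$ in $K$. We apply the corank $1$ case to $(Y,u)$.

\begin{theorem}\label{thm:corank2-stack}
There is a proper birational morphism $\sX'\to X$ from a smooth connected tame stack on which $\sF$ is regular. If $p=2$, we can take for $\sX'$ a variety that is projective over $X$.
\end{theorem}
\begin{proof}
Let $\sY'\to Y$ be given by Theorem \ref{thm:corank1-stack} for $(Y,u)$, and let $\sX'$ be the normalization of $\sY'$ in $K$. The morphism $\sX'\to\sY'$ is finite and representable. So $\sX'$ is a separated tame Deligne--Mumford stack, and it is a variety if $\sY'$ is one. The proper morphism $\sX'\to Y$ factors through the normalization $X$ of $Y$ in $K$, and $\sX'\to X$ is proper and birational. For $p=2$ it is projective, since $\sX'$ is then quasi-projective.

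At most one component of the boundary passes through a given point of $\sY'$. By Lemma \ref{lem:local}(1), this point has \'etale coordinates $(y_1,y_2,y_3)\colon V\to\bA^3$ with $u\sim y_1^a$ and $p\nmid a$. Therefore $k(V)(u^{1/p})=k(V)(y_1^{1/p})$. The scheme
$$W=\Spec_V\sO_V[z]/(z^p-y_1)$$
is \'etale over $\bA^3$ through $(z,y_2,y_3)$, so it is smooth. As normalization commutes with \'etale base change, we get $W=\sX'\times_{\sY'}V$. On $W$, the sheaf $\sF$ consists of the derivations that kill $k(V)$. It is therefore generated by $\partial_z$, and is regular.
\end{proof}

This completes the proofs of Theorems \ref{thm:B} and \ref{thm:C}. For the last case of Theorem \ref{thm:A} we use toroidal resolution \cite[Chapter II, \S2, Theorem 11*]{KKMS}: \emph{a toroidal embedding without self-intersection carries an ideal sheaf, locally generated by equations of Cartier divisors supported on the toroidal boundary, whose normalized blow-up is smooth.} Resolving toric singularities at this point is suggested in \cite[\S 5.2]{Pos}. What makes it possible here is that the boundary is global.

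\begin{theorem}\label{thm:corank2-scheme}
There is a projective birational morphism $X'\to X$, with $X'$ smooth, such that the singularities of $\sF$ on $X'$ are multiplicative.
\end{theorem}
\begin{proof}
Let $Y'\to Y$ be given by Theorem \ref{thm:corank1-scheme} for $(Y,u)$, and let $E$ be the support of the boundary. Let $X_1$ be the normalization of $Y'$ in $K$. As in the previous proof, $X_1\to X$ is projective and birational, and $\sF$ is regular above $Y'\setminus E$.

At a point of $E$ choose centered \'etale coordinates $\mathbf{y}\colon V\to\bA^3$ with $E=(y_1\cdots y_r=0)$ and $u\sim\mathbf{y}^{\mathbf{a}}$. Here $0<a_i<p$ for $i\leq r$, and $a_i=0$ for $i>r$. Put
$$\Lambda=\bZ^3+\bZ\cdot\tfrac{1}{p}\mathbf{a},\qquad T=\Spec k[\Lambda\cap\bR_{\geq0}^3].$$
The toric variety $T$ is the normalization of $\bA^3$ in $k(\mathbf{y})(\mathbf{y}^{\mathbf{a}/p})$, so $X_1\times_{Y'}V=T\times_{\bA^3}V$. Moreover $T$ is the product of an $r$-dimensional toric variety with $\bA^{3-r}$, and the preimage of $E$ is pulled back from the toric boundary of the first factor. Each component of $E$ corresponds to a single toric divisor, which is normal. Thus $X_1$, with the preimage of $E$, is a toroidal embedding without self-intersection.

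Let $X'\to X_1$ be a toroidal resolution. It is an isomorphism above $Y'\setminus E$. In the coordinates above, after shrinking $V$, the ideal that is blown up is generated by monomials $\mathbf{y}^m$ with $m\in\Lambda$. So over $V$ the resolution is the pullback of a toric modification of $T$. Since $X'$ is smooth, every point $s\in X'$ above $E$ therefore has \'etale coordinates $z_j=\mathbf{y}^{m_j}$, where $m_1,m_2,m_3$ is a basis of $\Lambda$.

Let $\ell\colon\Lambda\to\Lambda/\bZ^3\cong\bF_p$ be the projection. The formula $\delta(\mathbf{y}^m)=\ell(m)\mathbf{y}^m$ defines a non-zero derivation that kills $k(\mathbf{y})$, hence $k(V)$. So $\delta$ spans $\sF$ generically, and
$$\delta=\sum_{j}\lambda_jz_j\partial_{z_j},\qquad\lambda_j=\ell(m_j)\in\bF_p.$$
If $\delta$ does not vanish at $s$, or if only one $\lambda_j$ is non-zero, then $\sF$ is regular at $s$. Otherwise $\delta$ vanishes only in codimension at least two, so it generates $\sF$, and $z_j(s)=0$ whenever $\lambda_j\neq0$. Translating the remaining coordinates centers them at $s$ and does not change the formula for $\delta$.
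\end{proof}

\section{Functorial resolution on surfaces}\label{sec:functorial}
On a surface, a single round of blow-ups provides canonical divisors to use in Section \ref{sec:weighted}.

\begin{theorem}\label{thm:functorial}
To every normal two-dimensional stack $\sS$ with a $1$-foliation $\sF$ of rank one, one can attach a proper birational morphism $R(\sS,\sF)\colon\sS'\to\sS$ such that:
\begin{enumerate}
\item $\sS'$ is a smooth stack, tame if $\sS$ is tame, and $\sF$ is regular on $\sS'$;
\item $R(\sS,\sF)$ is an isomorphism over $\Reg(\sF)$, and is projective if $p=2$;
\item the formation of $R(\sS,\sF)$ commutes with \'etale base change.
\end{enumerate}
\end{theorem}
\begin{proof}
We proceed in four steps. Each follows an \'etale-local rule, so it makes sense on a stack and commutes with \'etale base change. Each preserves tameness and modifies only singular points of the foliation.

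\medskip
\textsc{Step 1.} Blow up the reduced singular locus of $\sS$, normalize, and repeat. By \cite{Lip}, applied to an affine atlas, we reach a smooth stack after finitely many rounds. The set $\Sing(\sF)$ is finite.

\medskip
\textsc{Step 2.} Blow up the singular points of $\sF$ that are not multiplicative, and repeat. To see that this stops, we may work on a smooth affine surface $S$. By Theorem \ref{thm:monomial} and Lemma \ref{lem:local}(3), some composition of finitely many point blow-ups of $S$ leaves only multiplicative singularities. It must blow up every non-multiplicative point of $S$. So it factors through our first round, with fewer blow-ups remaining, and we conclude by induction on their number.

\medskip
\textsc{Step 3.} At each singular point we now have $\sF=\ker d(x^ay^b)$ in \'etale coordinates, with $p\nmid ab$. Blow up all the singular points once, and let $D$ be the exceptional divisor. The function $x^ay^b$ stays clean and has order $a+b$ along $D$. By Lemma \ref{lem:local}, no singular point remains if $p=2$, and in that case we stop. In general, each remaining singular point $s$ has \'etale coordinates in which $D=(x=0)$ and $\sF=\ker d(x^ay^b)$, for new exponents $a,b$ prime to $p$.

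\medskip
\textsc{Step 4.} At such a point, $\sF$ is generated by $nx\partial_x+y\partial_y$, where $0<n<p$ and $na+b\equiv0$ modulo $p$. The integer $n$ depends only on $\sF$, $D$ and $s$. Indeed, any generator of $\sF$ acts on $\fm_s/\fm_s^2$ and preserves the conormal line of $D$, and $n$ is the ratio of its eigenvalues on that line and on the quotient. Blow up $\{s\}\subset D$ with weight $n$, for every singular point $s$. In the charts \eqref{eq:charts}, the function $x^ay^b$ is equivalent to $(x')^a$ and to $(y')^b$ respectively. Hence $\sF$ becomes regular.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[BS]{BS} A.~Belotto da Silva and C.~Spicer, \emph{On log canonical locally free foliations: local characterisation and relative resolution}, arXiv:2612.13506 (2026).

\bibitem[Ber]{Ber} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

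\bibitem[Can]{Can} F.~Cano, \emph{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. (2) \textbf{160} (2004), 907--1011.

\bibitem[Cos]{Cos} V.~Cossart, \emph{Poly\`edre caract\'eristique d'une singularit\'e}, Tomes I and II, Th\`eses d'Orsay, no.~203, Universit\'e de Paris-Sud, 1987.

\bibitem[CP]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008), 1051--1082, and \textbf{321} (2009), 1836--1976.

\bibitem[Gir]{Gir} J.~Giraud, \emph{Forme normale d'une fonction sur une surface de caract\'eristique positive}, Bull. Soc. Math. France \textbf{111} (1983), 109--124.

\bibitem[Hir]{Hir} M.~Hirokado, \emph{Singularities of multiplicative $p$-closed vector fields and global $1$-forms of Zariski surfaces}, J. Math. Kyoto Univ. \textbf{39} (1999), 455--468.

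\bibitem[Jac]{Jac} N.~Jacobson, \emph{Galois theory of purely inseparable fields of exponent one}, Amer. J. Math. \textbf{66} (1944), 645--648.

\bibitem[Kat]{Kat} K.~Kato, \emph{Class field theory, $\mathcal{D}$-modules, and ramification on higher dimensional schemes, Part I}, Amer. J. Math. \textbf{116} (1994), 757--784.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[MP]{MP} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[Pil]{Pil} O.~Piltant, \emph{An axiomatic version of Zariski's patching theorem}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{107} (2013), 91--121.

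\bibitem[Pos]{Pos} Q.~Posva, \emph{Resolution of $1$-foliation singularities on surfaces and threefolds}, arXiv:2405.05735 (2024).

\bibitem[QR]{QR} M.~H.~Quek and D.~Rydh, \emph{Weighted blow-ups}, preprint.

\bibitem[Zar]{Zar} O.~Zariski, \emph{Reduction of the singularities of algebraic three dimensional varieties}, Ann. of Math. (2) \textbf{45} (1944), 472--542.

\end{thebibliography}

\end{document}
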